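\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\ES}{ES}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Memory and spectral risk measures]{The memory needed to minimize a spectral risk measure in a Markov Decision Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A policy that minimizes a spectral risk measure of the total cost in a Markov Decision Process must in general remember the accumulated cost. We determine how much is lost with less memory. Let $\kappa$ bound the spectrum, so that $\kappa=1/(1-\alpha)$ for Expected Shortfall at level $\alpha$. In every model with Borel state and action spaces and non-negative costs, a recursive criterion on the original state space yields a Markov policy whose risk is within a factor $(1+o(1))\log\kappa/\log\log\kappa$ of the optimum. For Expected Shortfall no smaller factor can be guaranteed by Markov policies. For any fixed factor greater than one, $\Theta(\log\kappa)$ memory states, that is $\log_2\log\kappa+O(1)$ bits, are necessary and sufficient. For Expected Shortfall we find the whole trade-off: with $M$ memory states the best factor is of order $1+\log\kappa/(M+\log\log\kappa)$. None of the bounds depends on the planning horizon, the state space or the size of the costs.
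\end{abstract}
\maketitle

{\small
\noindent\textsc{Key words:} Risk-Sensitive Markov Decision Process; Spectral Risk Measure; Markov Policy; Finite Memory

\noindent\textsc{AMS subject classifications:} 90C40, 91G70, 90C39}

\section{Introduction}

A risk-averse controller of a Markov Decision Process (MDP) can measure risk stage by stage, or once for the total cost. The first choice preserves the Bellman equation and leads to Markov policies, see \citet{Ru10} and \citet{BG22}. The second describes the risk of the overall outcome, but it makes the past relevant. \citet{BO11} for Expected Shortfall, and \citet{BG21} for spectral risk measures with bounded spectrum, split the second problem into an outer minimization over convex disutility functions and an inner MDP. The state of the inner MDP includes the cost accumulated so far, so an optimal policy carries a real number through the whole planning period. We ask how much of this information is needed, and how far the Markov policies of the first approach must fall behind.

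Subsequent work on the total cost has kept the additional state variable, as in \citet{CL26}, or has put it on a grid whose size grows with the horizon, as in \citet{BMSX22} and \citet{WKS23}. Tracking a risk level instead does not give optimal policies in general, see \citet{HDGP23}. It is known that Markov policies can be strictly suboptimal, see for instance \citet{LM22}. Entropic criteria have been proposed as tractable substitutes with Markov solutions by \citet{HPG23}, and \citet{IPS15} compare the values of static and nested risk measures on a given scenario tree. If the spectrum is bounded by $\kappa$, the risk-neutral policy loses a factor of at most $\kappa$. We know of no better guarantee for Markov policies that is uniform in the horizon, and of no such result on the memory needed for a given approximation factor.

We answer both questions. Write $L=\log\kappa$. For every spectrum bounded by $\kappa$ and every $K>0$, Markov policies are optimal up to the factor $K+\kappa^{1/K}$. The best $K$ gives $(1+o(1))L/\log L$. At the level $\alpha=0.999$ the factor is below $9$, compared with $\kappa=1000$. The policy comes from a Bellman equation on the original state space. For Expected Shortfall we prove a lower bound with the same leading constant. It applies to all Markov policies, hence to every recursive criterion on the original state space, even one tailored to the model. Next, $O(\varepsilon^{-3}\log(\kappa/\varepsilon))$ memory states give the factor $1+\varepsilon$ for every such spectrum, while no fixed factor can be guaranteed with $o(L)$ states. For Expected Shortfall the best factor with $M$ states is of order $1+L/(M+\log L)$. If the controller may draw one initial lottery, the two upper bounds for general spectra extend to law-invariant coherent risk measures that are $\kappa$-Lipschitz on $L^1$. The ratios we study are adaptivity gaps in the spirit of \citet{DGV08}.

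Several ingredients are classical. Our recursion is a nested certainty equivalent as in \citet{KP78}, and one half of its analysis is the comparison of risk aversion of \citet{Pr64}. The other half, which bounds the recursive value by the static one, rests on choosing the marginal disutility as a least log-concave majorant. The memory is a randomized counter as in \citet{Mo78}, with thresholds adapted to the disutility. Limits of randomized counters are given by \citet{AS87} and \citet{NY22}. They do not suffice here, because a policy knows the time and can use it to count. We remove this advantage by waiting times spread over all scales, as are the edges of the graphs of \citet{EGS75}. The resulting transition matrix is the standard example for triangular truncation, see \citet{KwPe70}. It is almost symmetric, and this permits an energy estimate for arbitrary time-dependent policies.

Section~\ref{sec:rm} recalls spectral risk measures, and Section~\ref{sec:model} introduces the model and policies with finite memory. Sections~\ref{sec:markov} and~\ref{sec:memory} treat the inner problem without and with memory. In Section~\ref{sec:outer} we pass to the risk measure. Section~\ref{sec:lower} proves the lower bound and states the resulting sharp estimates.

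\section{Spectral Risk Measures}\label{sec:rm}

Throughout, $\kappa\ge1$ and $L=\log\kappa$. A \emph{spectrum} is an increasing right-continuous function $\phi:[0,1]\to[0,\infty)$ with integral one. We assume $\phi(1)=\phi(1-)\le\kappa$. The \emph{spectral risk measure} of a loss $X\ge0$ with distribution function $F_X$ is
\[
\rho_\phi(X)=\int_0^1F_X^{-1}(u)\phi(u)\dif u=\int_0^\infty h\big(\P(X>s)\big)\dif s,\qquad h(u)=\int_{1-u}^1\phi(r)\dif r,
\]
see \citet{Ac02}. It is monotone, subadditive, translation invariant and positively homogeneous. The function $h$ is concave and $u\le h(u)\le\kappa u$. Hence $\E X\le\rho_\phi(X)\le\kappa\E X$.

\begin{example}
We write $\ES$ for Expected Shortfall at level $\alpha=1-1/\kappa$. Its spectrum is $\kappa\mathbf 1_{[\alpha,1]}$. By \citet{RU00},
\begin{equation}\label{eq:ES}
\ES(X)=\min_{t\ge0}\big\{t+\kappa\,\E(X-t)^+\big\}.
\end{equation}
Moreover, $\ES(X)\ge\kappa\,\E[X\mathbf 1_A]$ whenever $\P(A)\le1/\kappa$, and $\ES(X)\ge t$ whenever $\P(X\ge t)\ge1/\kappa$.
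\end{example}

For a bounded increasing function $w\ge0$ on $[0,\infty)$ and $K>0$ put
\[
I(w,X)=\E\int_0^Xw(s)\dif s=\int_0^\infty w(s)\P(X>s)\dif s,\qquad w_K(s)=w(s/K).
\]
Thus $I(w,X)$ is the expected disutility with marginal disutility $w$. The next lemma is a form of the infimum representation of \citet{Pi15}, on which \citet{BG21} build.

\begin{lemma}\label{lem:lin}
Let $Z\ge0$ be integrable and $w(s)=\phi(F_Z(s))$. Then $I(\max\{w,1\},Z)\le\rho_\phi(Z)$, and for all $X\ge0$ and $K>0$
\begin{equation}\label{eq:lin}
\rho_\phi(X)\le K\big(\rho_\phi(Z)-I(w,Z)\big)+I(w_K,X).
\end{equation}
\end{lemma}
\begin{proof}
Let $u=\P(Z>s)$. As $w(s)=\phi(1-u)$ is a supergradient of $h$ at $u$, we have $h(u')\le h(u)+w(s)(u'-u)$ for all $u'\in[0,1]$. With $u'=0$ and $h(u)\ge u$ this gives $\max\{w(s),1\}u\le h(u)$, and the first claim follows by integration. For the second, take $u'=\P(X/K>s)$, integrate over $s$ and multiply by $K$.
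\end{proof}

\section{Markov Decision Model}\label{sec:model}

A \emph{model} has Borel spaces $E$ and $A$ of states and actions, an initial state $x_0$ and a finite horizon $N$. For $n<N$, the admissible state-action pairs form a Borel set $D_n$ that contains the graph of a Borel map. A Borel kernel $p_n(\mathrm dx',\mathrm dc\mid x,a)$ gives the joint law of the next state and a cost $c\ge0$. Discounting and terminal costs can be absorbed into the kernels, so the finite horizon model of \citet{BG21} is included. We need no continuity or compactness, since only infima will be compared.

A \emph{policy} chooses $A_n\in D_n(X_n)$, possibly at random, using the information $\F_n$ available at time $n$. Given $\F_n$ and $A_n$, the next state and cost $(X_{n+1},c_n)$ have law $p_n(\cdot\mid X_n,A_n)$. Policies are universally measurable, and $\Pi$ is the set of all of them. We write $S_n=c_0+\dots+c_{n-1}$, and $C^\pi=S_N$ for the total cost under $\pi$.

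\begin{definition}
A policy has \emph{$M$ memory states} if there are variables $Y_n\in\{0,\dots,M-1\}$ such that $A_n$ is drawn from a kernel depending only on $(n,X_n,Y_n)$, and $Y_{n+1}$ from a kernel depending only on $(n,X_n,Y_n,A_n,X_{n+1},c_n)$. These policies form the set $\Pi_M$. In particular, $\Pi_1$ consists of the Markov policies.

We denote by $R_M(\phi)$ the least number $R\ge1$ such that
\[
\inf_{\sigma\in\Pi_M}\rho_\phi(C^\sigma)\le R\,\inf_{\pi\in\Pi}\rho_\phi(C^\pi)
\]
holds in every model. Further, $R_M(\kappa)$ is the supremum of $R_M(\phi)$ over all spectra bounded by $\kappa$, and $R^{\ES}_M(\kappa)$ is the value for Expected Shortfall.
\end{definition}

\begin{remark}
Randomization does not affect $R_M(\phi)$. Generate the random choices at time $n$ from independent uniform variables $\xi_n$. For fixed $(\xi_n)$ the policy is deterministic and has the same memory. Since $h$ is concave, some realization has at most the risk of the randomized policy. Also, upper bounds on $R_M(\phi)$ hold for an infinite horizon with bounded discounted costs, as one sees by truncating the horizon.
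\end{remark}

\section{Inner Problem: Markov Policies}\label{sec:markov}

The inner problem is to minimize $I(w,C^\pi)$ for fixed $w$. We compare it with a recursion on $E$. Let $\psi(u)=\int_0^u\psi'$, where $\psi'$ is positive, bounded, continuous, increasing and log-concave, and let $\psi(\infty)=\infty$. Define $U_N=0$ and
\begin{equation}\label{eq:bellman}
U_n(x)=\inf_{a\in D_n(x)}\psi^{-1}\Big(\int\psi\big(c+U_{n+1}(x')\big)\,p_n(\mathrm dx',\mathrm dc\mid x,a)\Big).
\end{equation}
The functions $U_n$ are lower semianalytic, and for every $\eta>0$ there are universally measurable decision rules that attain the infimum up to $\eta/N$, see \citet[Propositions 7.47, 7.48 and 7.50]{BS78}. They form a deterministic Markov policy $\sigma_\eta$.

\begin{lemma}\label{lem:sandwich}
\begin{enumerate}
\item[a)] It holds $\E\psi(C^{\sigma_\eta})\le\psi(U_0(x_0)+\eta)$.
\item[b)] Let $\pi\in\Pi$, and let $w,\theta\ge0$ be locally integrable, possibly random, functions on $[0,\infty)$ such that for almost all $s$
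\begin{equation}\label{eq:tangent}
\psi'(u)\le w(s)+\theta(s)\psi(u)\qquad\text{for all }u\ge0.
\end{equation}
Put $b(s)=\exp\int_0^s\theta$, and assume that $b(S_n)$ is $\F_n$-measurable for all $n$. Then
\[
\psi(U_0(x_0))\le\E\int_0^{C^\pi}w(s)b(s)\dif s.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
a) For $s\ge0$, the map $m\mapsto\psi(s+\psi^{-1}(m))$ has derivative $\psi'(s+u)/\psi'(u)$ at $m=\psi(u)$. This ratio decreases in $u$ by log-concavity, so the map is concave. Under $\sigma_\eta$, Jensen's inequality therefore gives for every $\F_n$-measurable $s\ge0$
\[
\E\big[\psi\big(s+c_n+U_{n+1}(X_{n+1})\big)\mid\F_n\big]\le\psi\big(s+U_n(X_n)+\eta/N\big).
\]
Hence $\E\psi\big(S_n+U_n(X_n)+(N-n)\eta/N\big)$ decreases in $n$. Compare $n=0$ with $n=N$.

b) Fix $s,c,u\ge0$. By \eqref{eq:tangent}, the function $r\mapsto\int_s^rwb+b(r)\psi(s+c+u-r)$ has a non-negative derivative on $[s,s+c]$. Thus
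\[
b(s)\psi(c+u)\le\int_s^{s+c}wb+b(s+c)\psi(u),
\]
which is also true for $u=\infty$. By \eqref{eq:bellman}, every policy satisfies $\psi(U_n(X_n))\le\E[\psi(c_n+U_{n+1}(X_{n+1}))\mid\F_n]$. Multiplying by $b(S_n)$ yields
\[
\E\big[b(S_n)\psi(U_n(X_n))\big]\le\E\int_{S_n}^{S_{n+1}}wb+\E\big[b(S_{n+1})\psi(U_{n+1}(X_{n+1}))\big].
\]
Iterate, and use $b(0)=1$ and $U_N=0$.
\end{proof}

\begin{theorem}\label{thm:innerMarkov}
Let $w:[0,\infty)\to[1,\kappa]$ be increasing and right-continuous, and let $K>0$. Then
\[
\inf_{\sigma\in\Pi_1}I(w_K,C^\sigma)\le\kappa^{1/K}\inf_{\pi\in\Pi}I(w,C^\pi).
\]
\end{theorem}
\begin{proof}
Let $\Gamma$ be the infimum of all affine majorants of $\log w$ on $[0,\infty)$. It is concave, continuous and increasing, with values in $[0,L]$. We use the recursion with $\psi'(u)=\exp\Gamma(u/K)$. As $\psi'\ge w_K$, Lemma~\ref{lem:sandwich}\,a) shows that the left-hand side is at most $\psi(U_0(x_0))$.

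Let $s>0$ be a point of differentiability of $\Gamma$ and $\ell$ the tangent there. We claim that $\ell(t)=\log w(t)$ for some $t\le s$. Otherwise, as $\log w$ is upper semicontinuous, there are $s'>s$ and $\eta>0$ with $\log w\le\ell-\eta$ on $[0,s']$. Then $r\mapsto\ell(r)+\eta(r/s'-1)$ is an affine majorant of $\log w$ which lies below $\Gamma$ at $s$, a contradiction. For such a point $t$, the line $\ell$ also supports $\Gamma$ at $t$, and $\Gamma(t)=\log w(t)$.

Put $\theta(s)=\Gamma'(s)/K$. The derivative of $u\mapsto\psi'(u)-\theta(s)\psi(u)$ is almost everywhere
\[
\psi'(u)\big(\Gamma'(u/K)-\Gamma'(s)\big)/K.
\]
It is non-negative for $u<Kt$ and non-positive for $u>Kt$. Hence the function is at most $\psi'(Kt)=w(t)\le w(s)$, which is \eqref{eq:tangent}. Since $b(s)=\exp\big((\Gamma(s)-\Gamma(0))/K\big)\le\kappa^{1/K}$, Lemma~\ref{lem:sandwich}\,b) completes the proof.
\end{proof}

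\begin{example}
Expected Shortfall leads to $w=1$ on $[0,t)$ and $w=\kappa$ on $[t,\infty)$, where $t$ is a Value-at-Risk. For $t>0$ we get $\psi'(u)=\kappa^{\min\{u/(Kt),1\}}$. This is an exponential disutility, continued linearly beyond $Kt$. The number $t$ is the only parameter that depends on the model.
\end{example}

\section{Inner Problem: Finite Memory}\label{sec:memory}

Let $Y=(Y(s))_{s\ge0}$ be a pure birth process on $\{0,\dots,m-1\}$ with $Y(0)=0$, independent of the randomness of the model. Let $v_0,\dots,v_{m-1}\ge0$ be weights. We run $Y$ along the cost axis: the memory at time $n$ is $Y(S_n)$, and the cost $c_n$ is replaced by $\int_{S_n}^{S_{n+1}}v_{Y(s)}\dif s$. Given the past and $c_n$, the path of $Y$ after $S_n$ is that of the birth process started in $Y(S_n)$. So we obtain a model on $E\times\{0,\dots,m-1\}$ with total cost
\[
\widehat C=\int_0^Cv_{Y(s)}\dif s.
\]
We call it the \emph{counter model}. Its Markov policies belong to $\Pi_m$. Conversely, any $\pi\in\Pi$ can be used in the counter model by ignoring $Y$, and then $C^\pi$ is independent of $Y$.

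The counter has to do two things. It should rarely run ahead of the true cost. And no policy should profit from incurring costs while the counter is behind.

\begin{theorem}\label{thm:innerMemory}
Let $0<\varepsilon\le1/4$, $K=(1+\varepsilon)(1+2\varepsilon)$ and $M\ge40\varepsilon^{-3}\log(\kappa/\varepsilon)$. For every increasing right-continuous $w:[0,\infty)\to[\varepsilon,\kappa]$,
\[
\inf_{\sigma\in\Pi_M}I(w_K,C^\sigma)\le(1+\varepsilon)\inf_{\pi\in\Pi}I(w,C^\pi).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the counter.} Let $\nu$ be the Stieltjes measure of $\log w$ on $(0,\infty)$. Its mass is at most $\log(\kappa/\varepsilon)$. Define
\[
\log v(s)=\log w(0)+\int\min\Big\{\frac{(s-t)^+}{\varepsilon t},1\Big\}\,\nu(\mathrm dt),\qquad
\Gamma(s)=\int\frac{\min\{s,(1+\varepsilon)t\}}{\varepsilon t}\,\nu(\mathrm dt).
\]
Then $w(s/(1+\varepsilon))\le v(s)\le w(s)$. The function $\Gamma$ is continuous and concave with $\Gamma(0)=0$. Comparing the integrands shows
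\begin{equation}\label{eq:lip}
0\le\log v(s')-\log v(s)\le\Gamma(s')-\Gamma(s),\qquad s\le s'.
\end{equation}
Put $\delta=\varepsilon^2/32$ and $m=\max\{1,\lceil\Gamma(\infty)/\delta\rceil\}$. Since $\Gamma(\infty)\le\frac54\varepsilon^{-1}\log(\kappa/\varepsilon)$, we have $m\le M$. Define $0=s_0<\dots<s_{m-1}$ by $\Gamma(s_j)=j\delta$. By concavity, the spacings $\Delta_j=s_{j+1}-s_j$ increase with $j$. Let $Y$ leave level $j<m-1$ at rate $1/((1+\varepsilon)\Delta_j)$, and put $v_j=v(s_j)$. By \eqref{eq:lip}, $v_j\le v_{j+1}\le e^\delta v_j$.

\emph{Step 2: the counter is rarely ahead.} Let $s_k\le s<s_{k+1}$ and $\mu=\varepsilon/\Delta_k$. For $0\le i\le m-k-2$, Chernoff's bound for the sum of the holding times gives
\[
\P\big(Y(s)\ge k+1+i\big)\le e^{\mu s}\prod_{j=0}^{k+i}\frac1{1+(1+\varepsilon)\mu\Delta_j}\le e^{\mu s-\mu s_{k+1}-\varepsilon i}\le e^{-\varepsilon i}.
\]
Here we used $1+(1+\varepsilon)y\ge e^y$ for $0\le y\le\varepsilon$, together with $\mu\Delta_j\le\varepsilon$ for $j\le k$ and $\mu\Delta_j\ge\varepsilon$ for $j>k$. So $(Y(s)-k-1)^+$ is stochastically smaller than an exponential variable with rate $\varepsilon$. Therefore
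\[
\E v_{Y(s)}\le\frac{e^\delta}{1-\delta/\varepsilon}\,v_k\le\frac{e^\delta}{1-\varepsilon/32}\,w(s).
\]
The bound by the last expression is trivial for $s\ge s_{m-1}$. By independence, every $\pi\in\Pi$ satisfies
\begin{equation}\label{eq:ahead}
\E\widehat C^\pi\le\frac{e^\delta}{1-\varepsilon/32}\,I(w,C^\pi).
\end{equation}

\emph{Step 3: a delay cannot be exploited.} If $Y(s)=j<m-1$, define
\[
x=\frac{s/(1+2\varepsilon)-s_j}{\Delta_j},\qquad z=e^{\varepsilon x^+/2},\qquad f(x)=z-1-\frac{\varepsilon x^+}2,\qquad\Phi=v_j\Delta_jf(x).
\]
On the top level put $x=0$, $z=1$ and $\Phi=0$. The function $f\ge0$ is convex and vanishes on $(-\infty,0]$. At a jump of $Y$ from $j$, the numerator of $x$ becomes $(x-1)\Delta_j$. As $\Delta f(y/\Delta)$ decreases in $\Delta$, the new value of $\Phi$ is at most $e^\delta v_j\Delta_jf(x-1)$. Hence the generator applied to $\Phi$ is at most $v_j$ times
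\[
\frac{f'(x)}{1+2\varepsilon}-\frac{f(x)-e^\delta f(x-1)}{1+\varepsilon}.
\]
We have $f'(x)=\frac\varepsilon2(z-1)$ and $f(x-1)\le z-1$. Taylor's formula gives $f(x)-f(x-1)\ge f'(x)-\varepsilon^2z/8$. Also $\frac1{1+\varepsilon}-\frac1{1+2\varepsilon}\ge\frac\varepsilon2$ and $e^\delta-1\le\varepsilon^2/16$. So the last display is at most
\[
-\frac{\varepsilon^2}4(z-1)+\frac{\varepsilon^2}8z+\frac{\varepsilon^2}{16}(z-1)=\frac{\varepsilon^2}8-\frac{\varepsilon^2}{16}(z-1).
\]
The resulting bound on the generator also holds on the top level.

Let $\sigma$ be any policy of the counter model. Apply Dynkin's formula on $[S_n,S_{n+1}]$, conditionally on the past and $c_n$, and iterate over $n$. Since $\Phi$ is non-negative and starts at zero,
\[
\E\int_0^{C^\sigma}v_{Y(s)}(z-1)\dif s\le2\,\E\widehat C^\sigma.
\]
By \eqref{eq:lip} and the concavity of $\Gamma$, or by $\Gamma(\infty)-\Gamma(s_{m-1})\le\delta$ on the top level,
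\[
w_K(s)\le v\Big(\frac s{1+2\varepsilon}\Big)\le v_{Y(s)}e^{\delta(1+x^+)}=e^\delta v_{Y(s)}z^{\varepsilon/16}\le e^\delta v_{Y(s)}\Big(1+\frac\varepsilon{16}(z-1)\Big).
\]
Consequently,
\begin{equation}\label{eq:behind}
I(w_K,C^\sigma)\le e^\delta(1+\varepsilon/8)\,\E\widehat C^\sigma.
\end{equation}

Finally, Lemma~\ref{lem:sandwich} with $\psi(u)=u$ shows that Markov policies of the counter model come arbitrarily close to its minimal expected cost. Combine \eqref{eq:ahead} and \eqref{eq:behind}, noting that $e^{2\delta}(1+\varepsilon/8)/(1-\varepsilon/32)\le1+\varepsilon$.
\end{proof}

\section{Outer Problem: Upper Bounds}\label{sec:outer}

To pass to the risk measure, we choose the disutility that belongs to the policy with which we compare.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[a)] It holds $R_1(\kappa)\le K+\kappa^{1/K}$ for every $K>0$.
\item[b)] If $0<\varepsilon\le1/4$ and $M\ge40\varepsilon^{-3}\log(\kappa/\varepsilon)$, then $R_M(\kappa)\le1+5\varepsilon$.
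\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi$ be a policy with $r=\rho_\phi(C^\pi)<\infty$. Take $w$ from Lemma~\ref{lem:lin} for $Z=C^\pi$, and put $i=I(w,C^\pi)\in[0,r]$.

a) Theorem~\ref{thm:innerMarkov}, applied to $\max\{w,1\}$, and Lemma~\ref{lem:lin} give $\inf_{\sigma\in\Pi_1}I(w_K,C^\sigma)\le\kappa^{1/K}r$. By \eqref{eq:lin}, the infimal risk over $\Pi_1$ is at most $Kr+\kappa^{1/K}r$.

b) We have $I(\max\{w,\varepsilon\},C^\pi)\le i+\varepsilon\E C^\pi\le i+\varepsilon r$. Let $K=(1+\varepsilon)(1+2\varepsilon)$. By Theorem~\ref{thm:innerMemory} and \eqref{eq:lin}, the infimal risk over $\Pi_M$ is at most
\[
K(r-i)+(1+\varepsilon)(i+\varepsilon r)\le(1+4\varepsilon+3\varepsilon^2)r\le(1+5\varepsilon)r.\qedhere
\]
\end{proof}

A \emph{mixture} draws one of finitely many policies before the process starts and then follows it. A single mixture can serve all spectra at once.

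\begin{corollary}\label{cor:all}
Let $(M,R)$ be $(1,K+\kappa^{1/K})$ or $(M,1+5\varepsilon)$, as in Theorem~\ref{thm:upper}. For every $\pi\in\Pi$ with finite expected cost and every $\eta>0$, there is a mixture $\sigma$ of policies in $\Pi_M$ such that
\[
\rho_\phi(C^\sigma)\le R\,\rho_\phi(C^\pi)+\eta\qquad\text{for all spectra }\phi\le\kappa.
\]
\end{corollary}
\begin{proof}
Consider the first case. The increasing functions $w$ with values in $[1,\kappa]$ form a convex weak$^*$ compact subset of $L^\infty[0,\infty)$. On mixtures of Markov policies with finite expected cost, the function
\[
(w,\sigma)\mapsto I(w_K,C^\sigma)-\kappa^{1/K}I(w,C^\pi)
\]
is affine in both arguments and weak$^*$ continuous in $w$. By Theorem~\ref{thm:innerMarkov}, its infimum over $\sigma$ is non-positive for each $w$. The minimax theorem of \citet{Fa53} yields one mixture for which it is at most $\eta$ for all $w$. Now the proof of Theorem~\ref{thm:upper} applies to this mixture and every $\phi$. The second case follows in the same way from Theorem~\ref{thm:innerMemory}.
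\end{proof}

The inequality passes to suprema over $\phi$. By the representation of \citet{Ku01}, it therefore covers the law-invariant coherent risk measures on $L^1$ with Lipschitz constant $\kappa$.

For Expected Shortfall, the counter and the recursion can be combined to treat every $M$.

\begin{theorem}\label{thm:ESupper}
For $M\ge2$ it holds $R^{\ES}_M(\kappa)\le6+5L/(M-1)$.
\end{theorem}
\begin{proof}
After scaling the costs, it suffices to bound the infimal risk over $\Pi_M$ under the assumption that $\ES(C^\pi)\le1$ for some $\pi$. By \eqref{eq:ES}, this implies $\kappa\,\E(C^\pi-1)^+\le1$.

Consider the counter model with $M$ levels, birth rate $\lambda=(M-1)\log2$, weight one on the top level and weight zero elsewhere. If $\tau$ denotes the hitting time of the top level, then $\widehat C=(C-\tau)^+$. As $\tau$ has an Erlang distribution,
\begin{equation}\label{eq:erlang}
\E e^{-\lambda\tau}=e^{-\lambda},\qquad\E e^{\lambda\tau/2}=e^\lambda.
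\end{equation}
We apply the recursion \eqref{eq:bellman} to the counter model with $\psi'(u)=\min\{e^{\lambda u},\kappa\}$, and write $U_0$ for its initial value.

Both $\psi'\le1+\lambda\psi$ and $\psi'\le\kappa$ hold. So \eqref{eq:tangent} is satisfied by $(w(s),\theta(s))=(1,\lambda)$ for $s<1-\tau$ and $(w(s),\theta(s))=(\kappa,0)$ otherwise. The measurability condition holds, because $\tau$ is known as soon as the accumulated cost of the counter model is positive. Moreover, $b\le e^{\lambda(1-\tau)^+}$. Lemma~\ref{lem:sandwich}\,b), the independence of $\tau$ and $C^\pi$, and \eqref{eq:erlang} give
\[
\psi(U_0)\le\E\big[e^{\lambda(1-\tau)^+}\big]\big(1+\kappa\,\E(C^\pi-1)^+\big)\le\big(1+e^\lambda\E e^{-\lambda\tau}\big)\cdot2=4.
\]
Since $\psi(u)\ge\kappa(u-L/\lambda)^+$, Lemma~\ref{lem:sandwich}\,a) and \eqref{eq:ES} show that $\ES(\widehat C^{\sigma_\eta})\le L/\lambda+4+\kappa\eta$. By Jensen's inequality, $\exp(\lambda\ES(\tau)/2)\le\kappa\,\E e^{\lambda\tau/2}$, so $\ES(\tau)\le2+2L/\lambda$. Finally, $C\le\tau+\widehat C$ and subadditivity yield
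\[
\ES(C^{\sigma_\eta})\le6+3L/\lambda+\kappa\eta.
\]
Let $\eta\to0$ and use $3/\log2\le5$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In the hard model the controller should pay for a fixed number of rounds and then stop. We must prevent the policy from reading this number off the time. To this end the rounds take place at random times. Put $H_N=\sum_{k=1}^N1/k$ and define a matrix on $\{1,\dots,N\}$ by
\[
P(i,i')=\frac1{(i'-i)H_N}\quad\text{for }i'>i,\qquad P(i,i')=0\quad\text{otherwise.}
\]
Its row and column sums are at most one, so $\|P\|\le1$ in the Euclidean operator norm. Its average row sum is $1-1/H_N$. Hilbert's inequality \citep[Theorem 294]{HLP52} states that the matrix with entries $1/(i'-i)$ off the diagonal and zeros on it has norm at most $\pi$. Hence
\begin{equation}\label{eq:hilbert}
\|P-P^\top\|\le4/H_N.
\end{equation}

Consider a killed Markov chain on pairs $z=(i,m)$, where $1\le i\le N$ and $m$ takes $M$ values. Assume that its transition matrix $Q$ satisfies
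\begin{equation}\label{eq:dom}
\sum_{m'}Q\big((i,m),(i',m')\big)\le P(i,i'),
\end{equation}
and that the first coordinate of the initial pair is uniformly distributed. Let $T$ be the number of pairs it visits. The next lemma says that the chain cannot count much beyond $M$ without a heavy tail.

\begin{lemma}\label{lem:count}
Let $d\in\N$ and $H_N\ge2(d+2)^3$. Then
\[
\P(T>d)\ge2^{-d-3}\qquad\text{or}\qquad\P(T\le20M)\ge\tfrac12.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: good and bad pairs.} Put $\ell=d+2$. By backward induction on $i$ define
\[
u(z)=2+2\sum_{z'\text{ good}}Q(z,z')u(z'),\qquad t(z)=1+\sum_{z'\text{ good}}Q(z,z')t(z'),
\]
where $z$ is called \emph{good} if $u(z)\le2^\ell$, and \emph{bad} otherwise. Start the chain in $z$, and let $T'$ count $z$ together with the pairs that follow before the next bad one. Then $u(z)=\E_z\sum_{k=1}^{T'}2^k$ and $t(z)=\E_zT'$. In particular $t\le u$. Jensen's inequality gives $t\le\ell$ on good pairs.

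If $z$ is bad, the Markov property yields
\[
2^\ell<u(z)\le2^{d+1}+2^d\,2^\ell\,\P_z(T'>d),
\]
so $\P_z(T>d)\ge2^{-d-1}$. Thus the first alternative holds if the chain visits a bad pair with probability at least $1/4$. We assume from now on that this probability is smaller.

\emph{Step 2: an energy estimate.} For $0\le y\le1$ let
\[
W_y(i)=\max\big(\{0\}\cup\{t(i,m)-yu(i,m):(i,m)\text{ good}\}\big).
\]
Then $0\le W_y\le\ell$ and $W_1=0$. Suppose $W_y(i)>0$, with the maximum attained at $z$. The defining equations and \eqref{eq:dom} give
\[
W_y(i)\le1+\sum_{z'\text{ good}}Q(z,z')\big(t(z')-yu(z')\big)-\frac{yu(z)}2\le1+(PW_y)(i)-\frac{yu(z)}2.
\]
Write $\dot W_y$ for the derivative in $y$. Except for finitely many $y$, we have $\dot W_y(i)=-u(z)$ in this case, and $\dot W_y(i)=0$ otherwise. In both cases $|\dot W_y|\le\min\{2^\ell,\ell/y\}$, and multiplication by $-\dot W_y(i)$ shows that coordinatewise
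\begin{equation}\label{eq:energy}
\tfrac12\,y\,\dot W_y^2\le-\dot W_y+\dot W_y\cdot(W_y-PW_y).
\end{equation}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform distribution on $\{1,\dots,N\}$, and let $\omega=\langle1,W_0\rangle$. Write $\mathrm{Id}-P=S+J$ with $S$ symmetric and $J$ antisymmetric. Since $\|P\|\le1$, the matrix $S$ is positive semidefinite. Hence
\[
\int_0^1\langle\dot W_y,SW_y\rangle\dif y=-\tfrac12\langle W_0,SW_0\rangle\le0.
\]
By \eqref{eq:hilbert} and $\ell\ge3$,
\[
\int_0^1|\langle\dot W_y,JW_y\rangle|\dif y\le\frac{2\ell}{H_N}\int_0^1\min\{2^\ell,\ell/y\}\dif y\le\frac{2\ell(1+\ell^2\log2)}{H_N}\le\frac{2\ell^3}{H_N}\le1.
\]
Averaging and integrating \eqref{eq:energy} therefore gives
\begin{equation}\label{eq:energy2}
\int_0^1y\,\|\dot W_y\|^2\dif y\le2(\omega+1).
\end{equation}

\emph{Step 3: the number of memory states.} For fixed $i$, the convex function $y\mapsto W_y(i)$ has at most $M$ linear pieces with non-zero slope. On a piece $[y_1,y_2]$ with slope $-a$, the square of the decrement is
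\[
a^2(y_2-y_1)^2\le a^2(y_2^2-y_1^2)=2\int_{y_1}^{y_2}y\,a^2\dif y.
\]
By the Cauchy--Schwarz inequality, $W_0(i)^2\le2M\int_0^1y\,\dot W_y(i)^2\dif y$. With \eqref{eq:energy2} we obtain $\omega^2\le\|W_0\|^2\le4M(\omega+1)$, so $\omega\le4M+1\le5M$.

The number of pairs visited before the first bad one has expectation at most $\omega$. It therefore exceeds $20M$ with probability at most $1/4$. It equals $T$ with probability at least $3/4$. This gives the second alternative.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $L\ge4$, $M\in\N$ and $0<\delta\le1/2$. Put $B=\lceil20M/\delta\rceil$ and $\theta=\log(4L)/(1-\delta)$. Then
\[
R^{\ES}_M(\kappa)\ge(1-\delta)\,\frac{L-3}{B+\theta}-1.
\]
Models with finitely many states and two actions suffice for this bound.
\end{theorem}
\begin{proof}
Let
\[
d=\Big\lfloor\frac{B(L-3)}{B+\theta}\Big\rfloor,\qquad q=e^{-\theta/B},\qquad G=2d\,q^{-20M}.
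\]
We may assume $d\ge1$, as otherwise the claimed bound is negative. Choose $N$ with $H_N\ge\max\{2(d+2)^3,Be^\theta\}$.

The model has horizon $N+2$. Until the process ends, its state is the time $i\in\{1,\dots,N+1\}$ of the next round. The first transition draws $i$ uniformly from $\{1,\dots,N\}$. Nothing happens between rounds. In a round at time $i\le N$ there are two actions.
\begin{itemize}
\item \emph{Stop.} The process ends, and with probability $1/\kappa$ a loss $G$ occurs.
\item \emph{Continue.} The cost is $1$. With probability $1-q$ the process ends without a loss. Otherwise the next round is at time $i'\le N$ with probability $P(i,i')$, and at time $N+1$ with the remaining probability.
\end{itemize}
At time $N+1$ the controller must stop.

Let $\pi$ continue in the first $B$ rounds and then stop. As the column sums of $P$ are at most one, each round occurs at any given time $i\le N$ with probability at most $1/N$. So each round leads to the state $N+1$ with probability at most $1/H_N$. Hence $\pi$ uses the action \emph{stop} with probability at most $q^B+B/H_N\le2q^B$. By \eqref{eq:ES} with $t=B$,
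\[
\ES(C^\pi)\le B+2Gq^B=B+4d\,q^{B-20M}\le B+4d\,e^{-(1-\delta)\theta}=B+d/L\le B+1.
\]

Now let $\sigma\in\Pi_M$. Run it in the model with $q$ replaced by $1$, and record the time and the memory state in each round up to time $N$. This is a killed Markov chain satisfying \eqref{eq:dom}, so Lemma~\ref{lem:count} applies. In the actual model, a path with $k$ continuations has $q^k$ times the probability that it has for $q=1$.

If $\P(T>d)\ge2^{-d-3}$, then
\[
\P(C^\sigma\ge d)\ge q^d\,2^{-d-3}\ge\exp\big(-d(\theta/B+1)-3\big)\ge1/\kappa,
\]
and thus $\ES(C^\sigma)\ge d$. If $\P(T\le20M)\ge1/2$, then $\sigma$ uses the action \emph{stop} with some probability $p\ge q^{20M}/2$. The loss $G$ occurs with probability $p/\kappa\le1/\kappa$, so $\ES(C^\sigma)\ge Gp\ge d$ again.

We conclude that $R^{\ES}_M(\kappa)\ge d/(B+1)$. The claim follows from $B/(B+1)\ge1-\delta$.
\end{proof}

Together, the upper and lower bounds give the results announced in the introduction.

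\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[a)] Let $\kappa\to\infty$ and $M=o(\log\log\kappa)$, for instance $M=1$. Then both $R_M(\kappa)$ and $R^{\ES}_M(\kappa)$ equal
\[
(1+o(1))\,\frac{\log\kappa}{\log\log\kappa}.
\]
\item[b)] There are absolute constants $c,C>0$ such that for all $\kappa\ge3$ and $M\in\N$
\[
c\Big(1+\frac{\log\kappa}{M+\log\log\kappa}\Big)\le R^{\ES}_M(\kappa)\le C\Big(1+\frac{\log\kappa}{M+\log\log\kappa}\Big).
\]
\item[c)] For every fixed $r>1$, the least $M$ with $R_M(\kappa)\le r$ is of order $\log\kappa$ as $\kappa\to\infty$. The same is true for $R_M^{\ES}(\kappa)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Note that $R_M^{\ES}(\kappa)\le R_M(\kappa)\le R_1(\kappa)$.

a) For the upper bound, take $K=L/(\log L-2\log\log L)$ in Theorem~\ref{thm:upper}\,a), so that $\kappa^{1/K}=L/(\log L)^2$. For fixed $\delta$, Theorem~\ref{thm:lower} gives the lower bound $((1-\delta)^2-o(1))L/\log L$. Let $\delta\to0$.

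b) With $\delta=1/2$, Theorem~\ref{thm:lower} reads
\begin{equation}\label{eq:half}
R_M^{\ES}(\kappa)\ge\frac{L-3}{80M+4\log(4L)}-1,\qquad L\ge4.
\end{equation}
Together with $R_M^{\ES}(\kappa)\ge1$, this gives the lower bound. The upper bound follows from Theorem~\ref{thm:upper}\,a) with $K=2L/(1+\log L)$ if $M\le1+\log L$, and from Theorem~\ref{thm:ESupper} otherwise.

c) Combine \eqref{eq:half} with Theorem~\ref{thm:upper}\,b).
\end{proof}

\begin{remark}
The bounds are sharp for Expected Shortfall and, in parts a) and c), for the worst spectrum bounded by $\kappa$. A particular spectrum may admit a smaller factor. We have not determined the best dependence on $\varepsilon$ in Theorem~\ref{thm:upper}\,b), nor whether part b) of the corollary extends to $R_M(\kappa)$.
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem[Acerbi(2002)]{Ac02} Acerbi, C. (2002). Spectral measures of risk: a coherent representation of subjective risk aversion. \emph{J. Bank. Finance} 26, 1505--1518.
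\bibitem[Aldous and Shepp(1987)]{AS87} Aldous, D. and Shepp, L. (1987). The least variable phase type distribution is Erlang. \emph{Stoch. Models} 3, 467--473.
\bibitem[Bastani et~al.(2022)]{BMSX22} Bastani, O., Ma, Y.~J., Shen, E. and Xu, W. (2022). Regret bounds for risk-sensitive reinforcement learning. \emph{NeurIPS} 35.
\bibitem[B\"auerle and Glauner(2021)]{BG21} B\"auerle, N. and Glauner, A. (2021). Minimizing spectral risk measures applied to Markov decision processes. \emph{Math. Methods Oper. Res.} 94, 35--69. arXiv:2012.04521.
\bibitem[B\"auerle and Glauner(2022)]{BG22} B\"auerle, N. and Glauner, A. (2022). Markov decision processes with recursive risk measures. \emph{European J. Oper. Res.} 296, 953--966.
\bibitem[B\"auerle and Ott(2011)]{BO11} B\"auerle, N. and Ott, J. (2011). Markov decision processes with Average-Value-at-Risk criteria. \emph{Math. Methods Oper. Res.} 74, 361--379.
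\bibitem[Bertsekas and Shreve(1978)]{BS78} Bertsekas, D.~P. and Shreve, S.~E. (1978). \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press.
\bibitem[Ch\'avez and Li(2026)]{CL26} Ch\'avez, C. and Li, Y. (2026). Sample complexity for Markov decision processes and stochastic optimal control with static risk measures. arXiv:2604.04795.
\bibitem[Dean et~al.(2008)]{DGV08} Dean, B.~C., Goemans, M.~X. and Vondr\'ak, J. (2008). Approximating the stochastic knapsack problem: the benefit of adaptivity. \emph{Math. Oper. Res.} 33, 945--964.
\bibitem[Erd\H{o}s et~al.(1975)]{EGS75} Erd\H{o}s, P., Graham, R.~L. and Szemer\'edi, E. (1975). On sparse graphs with dense long paths. \emph{Comput. Math. Appl.} 1, 365--369.
\bibitem[Fan(1953)]{Fa53} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 42--47.
\bibitem[Hardy et~al.(1952)]{HLP52} Hardy, G.~H., Littlewood, J.~E. and P\'olya, G. (1952). \emph{Inequalities}, 2nd edition. Cambridge University Press.
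\bibitem[Hau et~al.(2023a)]{HDGP23} Hau, J.~L., Delage, E., Ghavamzadeh, M. and Petrik, M. (2023a). On dynamic programming decompositions of static risk measures in Markov decision processes. \emph{NeurIPS} 36.
\bibitem[Hau et~al.(2023b)]{HPG23} Hau, J.~L., Petrik, M. and Ghavamzadeh, M. (2023b). Entropic risk optimization in discounted MDPs. \emph{AISTATS} 26.
\bibitem[Iancu et~al.(2015)]{IPS15} Iancu, D.~A., Petrik, M. and Subramanian, D. (2015). Tight approximations of dynamic risk measures. \emph{Math. Oper. Res.} 40, 655--682.
\bibitem[Kreps and Porteus(1978)]{KP78} Kreps, D.~M. and Porteus, E.~L. (1978). Temporal resolution of uncertainty and dynamic choice theory. \emph{Econometrica} 46, 185--200.
\bibitem[Kusuoka(2001)]{Ku01} Kusuoka, S. (2001). On law invariant coherent risk measures. \emph{Adv. Math. Econ.} 3, 83--95.
\bibitem[Kwapie\'n and Pe{\l}czy\'nski(1970)]{KwPe70} Kwapie\'n, S. and Pe{\l}czy\'nski, A. (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34, 43--68.
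\bibitem[Lim and Malik(2022)]{LM22} Lim, S.~H. and Malik, I. (2022). Distributional reinforcement learning for risk-sensitive policies. \emph{NeurIPS} 35.
\bibitem[Morris(1978)]{Mo78} Morris, R. (1978). Counting large numbers of events in small registers. \emph{Comm. ACM} 21, 840--842.
\bibitem[Nelson and Yu(2022)]{NY22} Nelson, J. and Yu, H. (2022). Optimal bounds for approximate counting. \emph{PODS} 41.
\bibitem[Pichler(2015)]{Pi15} Pichler, A. (2015). Premiums and reserves, adjusted by distortions. \emph{Scand. Actuar. J.} 2015, 332--351.
\bibitem[Pratt(1964)]{Pr64} Pratt, J.~W. (1964). Risk aversion in the small and in the large. \emph{Econometrica} 32, 122--136.
\bibitem[Rockafellar and Uryasev(2000)]{RU00} Rockafellar, R.~T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. \emph{J. Risk} 2, 21--41.
\bibitem[Ruszczy\'nski(2010)]{Ru10} Ruszczy\'nski, A. (2010). Risk-averse dynamic programming for Markov decision processes. \emph{Math. Program.} 125, 235--261.
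\bibitem[Wang et~al.(2023)]{WKS23} Wang, K., Kallus, N. and Sun, W. (2023). Near-minimax-optimal risk-sensitive reinforcement learning with CVaR. \emph{ICML} 40.
\end{thebibliography}}

\end{document}
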